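\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb, amsthm, amsmath, amsfonts, bbm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\Fix}{Fix}

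\begin{document}

\title[Nearest points of chambers and characteristic polynomials]{Nearest points of chambers and characteristic polynomials: arbitrary norms and converse results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a hyperplane arrangement in $\R^d$, a point $x$, and in each chamber the point nearest to $x$. For the Euclidean distance and generic $x$, the number of these points lying in the relative interior of a $k$-dimensional face is known to be the absolute value of the $k$-th coefficient of the characteristic polynomial. We prove this for every norm and, more generally, for every continuous coercive quasi-convex cost function, with an explicit rule for breaking ties. We also compute the number at every non-generic point. The identity fails for every continuous coercive cost function that is not quasi-convex. Finally, we determine all weighted families of polyhedral sets that satisfy an identity of this type, either for all norms or for the Euclidean norm alone. Among dissections of $\R^d$, the first property characterizes hyperplane arrangements. The second does not, even among complete fans in $\R^3$.
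\end{abstract}

\subjclass[2020]{Primary: 52C35. Secondary: 52A21, 52B45, 52B11, 51F15}
\keywords{Hyperplane arrangement, characteristic polynomial, metric projection, normed space, quasi-convex function, valuation, polyhedral fan}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}
This paper grew out of the following theorem, found independently by Lofano and Paolini~\cite[Corollary~5.13]{LP} and by Kabluchko~\cite[Theorem~1.1]{K}. Let $\cA$ be an arrangement of affine hyperplanes in $\R^d$, and let $a_k$ be the absolute value of the coefficient of $t^k$ in its characteristic polynomial. Project a point $x$ onto each closed chamber of $\cA$ by minimizing the Euclidean distance. If $x$ avoids finitely many hyperplanes, then exactly $a_k$ of the projections lie in the relative interior of a $k$-dimensional face. This settled a conjecture of Drton and Klivans~\cite{DK} on reflection arrangements, an averaged form of which had been established by Klivans and Swartz~\cite{KS}. Backman, Manecke and Sanyal~\cite{BMS} later gave a short proof by means of valuations and evaluated, at all points, the sum of indicator functions studied in~\cite[Theorem~1.4]{K}. Goregaokar~\cite{G} applied the theorem to chromatic polynomials. All these works concern the Euclidean distance.

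Our purpose is to find out how far each of the three hypotheses of the theorem can be relaxed: that the point is generic, that the distance is Euclidean, and that the polyhedral sets are the chambers of an arrangement. Notation is fixed in Section~\ref{subsec:def}. In Section~\ref{subsec:main} we give an identity valid at every point and for every norm, and we characterize the cost functions that can replace the distance. Sections~\ref{subsec:families} and~\ref{subsec:euclid} characterize the families that can replace the chambers.

\subsection{Definitions}\label{subsec:def}
By a \emph{polyhedral set} we mean a non-empty subset of $\R^d$, of any dimension, defined by finitely many weak affine inequalities. Each of its points lies in the relative interior of exactly one face. We write $\|\cdot\|$ for the Euclidean norm, $\delta_y$ for the unit mass at $y$, and $\pos$ for the positive hull. For an affine subspace $L$, the orthogonal complement of the linear space $L-L$ is denoted by $L^\bot$. The abbreviation ``a.e.'' refers to Lebesgue measure.

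An \emph{arrangement} $\cA$ is a finite set of affine hyperplanes in $\R^d$; see~\cite{S} for the facts recalled here. Its \emph{chambers} are the closures of the components of $\R^d\setminus\bigcup_{H\in\cA}H$, and they form the set $\cR(\cA)$. Its \emph{flats} are the non-empty intersections of its hyperplanes, including $\R^d$. They form a poset $\cL(\cA)$ graded by dimension, and $\cL_k(\cA)$ is the set of $k$-dimensional flats. For $y\in\R^d$ let $\cA_y=\{H\in\cA: y\in H\}$, and let $\ell_\cA(y)$ be the dimension of the smallest flat containing $y$. The \emph{weight} of a flat $L$ is
$$
w(L)=(-1)^{d-\dim L}\sum_{\cB\subset\cA:\ \cap_{H\in\cB}H=L}(-1)^{\#\cB}.
$$
It is a strictly positive integer, namely the absolute value of the M\"obius function $\mu(\R^d,L)$. The \emph{characteristic polynomial} of $\cA$ is
$$
\chi_\cA(t)=\sum_{k=0}^d(-1)^{d-k}a_kt^k,\qquad a_k=\sum_{L\in\cL_k(\cA)}w(L).
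$$
Zaslavsky's formula~\cite[Theorem~2.5]{S} states that $\#\cR(\cA)=\sum_{L\in\cL(\cA)}w(L)$.

\subsection{Main result}\label{subsec:main}
We begin with a special case that needs no further notation.

\begin{theorem}\label{theo:norms}
Let $\cA$ be an arrangement in $\R^d$, and equip $\R^d$ with an arbitrary norm. In each chamber take the point nearest to $x$ in this norm. If there are several, take the one among them with the least Euclidean distance to $x$. Then, for a.e.\ $x\in\R^d$ and every $k\in\{0,\ldots,d\}$, there are exactly $a_k$ chambers whose chosen point lies in the relative interior of a $k$-dimensional face.
\end{theorem}

The norm need not be smooth. If it is strictly convex, no ties occur. Otherwise some rule for breaking them is needed.

\begin{example}
Consider the coordinate axes in $\R^2$, the maximum norm, and $x=(1,2)$. The nearest points of the two lower quadrants form the segments $[-1,0]\times\{0\}$ and $[0,3]\times\{0\}$. Arbitrary choices can thus select the vertex zero, one or two times, and the same happens for all $x$ near $(1,2)$. The rule of Theorem~\ref{theo:norms} selects $(0,0)$ and $(1,0)$, in agreement with $a_0=1$.
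\end{example}

We now pass to the general statement. A \emph{cost function} is a continuous function $g:\R^d\to\R$ such that $g(z)\to+\infty$ as $\|z\|\to\infty$. A \emph{$g$-nearest point} to $x$ in a polyhedral set $P$ is a minimizer of $g(y-x)$ over $y\in P$. The function $g$ is \emph{quasi-convex} if $g(z)\le\max\{g(a),g(b)\}$ whenever $z$ lies on the segment $[a,b]$.

Let $g$ be a quasi-convex cost function. For $c\in\R$ let $\rho_c(z)$ be the Euclidean distance from $z$ to the open convex set $\{g<c\}$, with $\rho_c\equiv0$ if this set is empty. Put
\begin{equation}\label{eq:Phi}
\Phi(z)=\bigl(g(z),\ \rho_{g(z)}(z),\ \|z\|\bigr)\in\R^3,
\end{equation}
and order $\R^3$ lexicographically. By Lemma~\ref{lem:Phi} below, $\Phi(y-x)$ has a unique minimizer over $y\in P$, which we denote by $\pi^g_P(x)$. It is a $g$-nearest point, so the last two coordinates of $\Phi$ only break ties. If $g$ is convex, the middle coordinate vanishes and we recover the rule of Theorem~\ref{theo:norms}.

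Let $\dim_g(x,P)$ be the dimension of the face of $P$ whose relative interior contains $\pi_P^g(x)$. When $g$ is the Euclidean norm, we omit it from the notation. Finally, put
$$
N_k(x)=\#\{P\in\cR(\cA):\dim_g(x,P)=k\},
\qquad
D_k=\bigcup_{\substack{K\in\cL_k(\cA),\ L\in\cL_{k+1}(\cA):\\ K\subset L}}\{x:\pi_L^g(x)\in K\},
$$
so that $D_{-1}=D_d=\varnothing$.

\begin{theorem}\label{theo:main}
Let $\cA$ be an arrangement in $\R^d$ and let $g$ be a quasi-convex cost function.
\begin{itemize}
\item[(a)] For every $x\in\R^d$,
\begin{equation}\label{eq:main}
\sum_{P\in\cR(\cA)}\delta_{\pi^g_P(x)}=\sum_{L\in\cL(\cA)}w(L)\,\delta_{\pi^g_L(x)}.
\end{equation}
In particular, for every $x\in\R^d$ and $k\in\{0,\ldots,d\}$,
\begin{equation}\label{eq:N_k}
N_k(x)=\sum_{L\in\cL(\cA):\ \ell_\cA(\pi_L^g(x))=k}w(L).
\end{equation}
\item[(b)] For every $x$ and $k$ we have $N_0(x)+\ldots+N_k(x)\ge a_0+\ldots+a_k$. The inequality is strict if and only if $x\in D_k$.
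\item[(c)] Each $D_k$ is a Borel set of measure zero, and $N_k(x)=a_k$ for all $x\notin D_{k-1}\cup D_k$.
\end{itemize}
\end{theorem}

Theorem~\ref{theo:norms} is contained in part~(c). By part~(b), the equalities $N_k(x)=a_k$ hold simultaneously for all $k$ if and only if $x\notin D_0\cup\ldots\cup D_{d-1}$.

\begin{remark}[The Euclidean case]
For the Euclidean norm, $\{x:\pi_L(x)\in K\}$ is the hyperplane $K+L^\bot$, and $D_{k-1}\cup D_k$ is the exceptional set of~\cite[Theorem~1.4]{K}. In this case~\eqref{eq:main} can also be deduced from the identity for normal cones in the proof of~\cite[Theorem~3.8]{BMS}, so the main point of Theorem~\ref{theo:main} is the generality of $g$. For other norms the exceptional set can be curved. For example, if $g$ is the $\ell^4$-norm on $\R^3$, $K=\{0\}$ and $L=\R(1,1,1)$, then $\pi_L^g(x)\in K$ means that $x_1^3+x_2^3+x_3^3=0$.
\end{remark}

\begin{example}[Reflection arrangements]
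Let $\cW$ be a finite reflection group and $C$ one of its chambers. The stabilizer of a point acts simply transitively on the chambers containing that point. Hence $\sum_{\sigma\in\cW}\ind_{\sigma C}=\sum_{\sigma\in\cW}\ind_{\Fix\sigma}$, where $\Fix\sigma$ is the fixed space of $\sigma$. By Proposition~\ref{prop:linear} below, identity~\eqref{eq:main} takes the following form: for every $x\in\R^d$, the two families
$$
\bigl(\pi^g_{\sigma C}(x)\bigr)_{\sigma\in\cW}
\qquad\text{and}\qquad
\bigl(\pi^g_{\Fix\sigma}(x)\bigr)_{\sigma\in\cW}
$$
are rearrangements of each other. No invariance of $g$ under $\cW$ is required. For the symmetric group and the Euclidean norm this is a form of the combinatorial lemma of Spitzer and Bohnenblust~\cite{Sp}.
\end{example}

The assumption of quasi-convexity cannot be weakened, however the ties are broken.

\begin{theorem}\label{theo:cost}
For a cost function $g$ the following are equivalent.
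\begin{itemize}
\item[(i)] The function $g$ is quasi-convex.
\item[(ii)] For every arrangement and a.e.\ $x$, one can choose in each chamber a $g$-nearest point to $x$ in such a way that, for every $k$, exactly $a_k$ chambers have their chosen point in the relative interior of a $k$-dimensional face.
\item[(iii)] The same as \emph{(ii)}, but only for $k=0$ and for arrangements of $d$ hyperplanes.
\end{itemize}
\end{theorem}

\subsection{Extension to arbitrary families of polyhedral sets}\label{subsec:families}
Let $\cP$ be the real vector space spanned by the indicator functions of polyhedral sets in $\R^d$. Its elements are functions defined at every point, not classes modulo null sets. For $f=\sum_{i=1}^nc_i\ind_{P_i}\in\cP$ and a quasi-convex cost function $g$, define the polynomial
\begin{equation}\label{eq:T}
(T^gf)(x)=\sum_{i=1}^nc_i\,t^{\dim_g(x,P_i)}\in\R[t].
\end{equation}
We shall see in Lemma~\ref{lem:T} that, up to a null set of points $x$, it does not depend on the representation of $f$. Thus $T^g$ is a linear map on $\cP$. Theorem~\ref{theo:main} shows that $T^gf$ is a.e.\ constant for $f=\sum_{P\in\cR(\cA)}\ind_P$. The next theorem lists all identities of this type that hold for every norm.

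\begin{theorem}\label{theo:families}
For $f\in\cP$ the following are equivalent.
\begin{itemize}
\item[(i)] $f=\sum_jb_j\ind_{L_j}$ for finitely many affine subspaces $L_j$ and real numbers $b_j$.
\item[(ii)] $T^gf$ is a.e.\ constant for every quasi-convex cost function $g$.
\item[(iii)] $T^gf$ is a.e.\ constant for every norm $g$ induced by a scalar product.
\end{itemize}
The constant is then $\sum_jb_jt^{\dim L_j}$. If $P_1,\ldots,P_n$ are $d$-dimensional polyhedral sets with disjoint interiors that cover $\R^d$, then $f=\sum_i\ind_{P_i}$ satisfies these conditions if and only if $P_1,\ldots,P_n$ are the chambers of an arrangement.
\end{theorem}

For instance, the $j$-dimensional faces of an arrangement are the chambers of its restrictions to the $j$-dimensional flats, so the sum of their indicator functions satisfies~(i). Hence the $j$-th level identity of~\cite[Theorem~1.8]{K}, read as a count of nearest points, holds a.e.\ for all quasi-convex cost functions. The next example is of a different kind.

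\begin{example}[The Tutte polynomial]
Let $V\subset\R^d$ be a linear subspace. Let $O$ range over the $2^d$ closed orthants, and let $\R^S$ be the coordinate subspace belonging to $S\subset\{1,\ldots,d\}$. For $u\in V$ and $v\in V^\bot$ we have
$$
\sum_O\ind_O(u)\ind_O(v)=\sum_S\ind_{\R^{S^c}}(u)\ind_{\R^S}(v).
$$
Indeed, orthogonal vectors in a common orthant have disjoint supports, so both sides vanish if the supports of $u$ and $v$ meet. Otherwise both sides equal $2^m$, where $m$ is the number of common zero coordinates. Multiplying by $\ind_V(u)\ind_{V^\bot}(v)$ and applying $T^g$ in each variable, we get for a.e.\ $(x,x')$
$$
\sum_Os^{\dim_g(x,V\cap O)}\,t^{\dim_g(x',V^\bot\cap O)}=\sum_Ss^{\dim(V\cap\R^{S^c})}\,t^{\dim(V^\bot\cap\R^S)}.
$$
The exponents on the right are the corank and the nullity of $S$ in the matroid of the coordinate functionals on $V$. So the right-hand side is the Tutte polynomial of this matroid at $(1+s,1+t)$.
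\end{example}

\subsection{Identities for the Euclidean norm alone}\label{subsec:euclid}
If only the standard Euclidean norm is used, there are more identities, and they too can be listed. Let $C$ be a $d$-dimensional polyhedral set, and let $L,L'$ be affine subspaces such that
$$
C+L^\bot=C+(L')^\bot=C,\qquad\dim L=\dim L'.
$$
Thus $C\cap L$ and $C\cap L'$ are two orthogonal cross-sections of the same cylinder. We call the function $\ind_{C\cap L}-\ind_{C\cap L'}$ a \emph{twist}. For example, if $C$ is a half-space in $\R^3$, the two cross-sections can be any two half-planes meeting its boundary at right angles.

\begin{theorem}\label{theo:kernel}
Let $T$ be the map~\eqref{eq:T} for the Euclidean norm, and let $f\in\cP$. Then $Tf=0$ a.e.\ if and only if $f$ is a linear combination of twists. Consequently, $Tf$ is a.e.\ constant if and only if $f$ is a linear combination of twists and indicator functions of affine subspaces.
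\end{theorem}

One might still expect the Euclidean identity to characterize linear arrangements among \emph{complete fans}, that is, among finite families of $d$-dimensional polyhedral cones that cover $\R^d$ and meet pairwise in common faces. This is false.

\begin{theorem}\label{theo:fan}
There is a complete fan $\Sigma$ of pointed cones in $\R^3$ which is not the set of chambers of any arrangement, but for which each of the numbers $\#\{P\in\Sigma:\dim(x,P)=k\}$, $k=0,1,2,3$, is the same for a.e.\ $x\in\R^3$.
\end{theorem}

Theorems~\ref{theo:main} and~\ref{theo:cost} are proved in Section~\ref{sec:main}, Theorems~\ref{theo:families} and~\ref{theo:kernel} in Section~\ref{sec:families}, and Theorem~\ref{theo:fan} in Section~\ref{sec:fan}.

\section{Proof of Theorems~\ref{theo:main} and~\ref{theo:cost}}\label{sec:main}
In Steps 1--4, $g$ is a quasi-convex cost function and $\Phi$ is given by~\eqref{eq:Phi}.

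\vspace*{2mm}\noindent
\textit{Step 1.} The tie-breaking rule is designed to make $\Phi$ strictly quasi-convex.

\begin{lemma}\label{lem:Phi}
If $a\ne b$ and $z$ lies on the open segment $(a,b)$, then
\begin{equation}\label{eq:strict}
\Phi(z)<\max\{\Phi(a),\Phi(b)\}.
\end{equation}
Moreover, $\Phi$ has a unique minimizer on every non-empty closed convex set.
\end{lemma}

\begin{proof}
Let $\Phi(a)\le\Phi(b)$ and $c=g(b)$. Then $g(z)\le c$, and we may assume that $g(z)=c$. We have $\rho_c(a)\le\rho_c(b)$: if $g(a)=c$ this follows from $\Phi(a)\le\Phi(b)$, and otherwise $\rho_c(a)=0$. Since $\rho_c$ is convex, $\rho_c(z)\le\rho_c(b)$. Again we may assume equality, which forces $\rho_c(a)=\rho_c(b)$.

Suppose that $g(a)<c$. Then $\rho_c(b)=0$, so $a$ lies in the open convex set $\{g<c\}$ and $b$ lies in its closure. This gives $g(z)<c$, a contradiction. Therefore $g(a)=c$, and the first two coordinates of $\Phi$ agree at $a$, $b$ and $z$. It follows that $\|a\|\le\|b\|$, and the strict convexity of $\|\cdot\|^2$ yields $\|z\|<\|b\|$. This proves~\eqref{eq:strict}.

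On a non-empty closed convex set, $g$ attains its minimum $c$ on a non-empty compact subset. On this subset we minimize the continuous function $\rho_c$, and among its minimizers we minimize $\|\cdot\|$. The result is a minimizer of $\Phi$. It is unique by~\eqref{eq:strict}.
\end{proof}

\noindent
\textit{Step 2.} Next we show that nearest points respect all linear relations between indicator functions. The use of valuations in this subject goes back to Ehrenborg and Readdy~\cite{ER} for characteristic polynomials, and to~\cite{Sch} and~\cite{BMS} for the Klivans--Swartz formula. We need only the Euler characteristic, which is a linear functional on $\cP$ taking the value $1$ on the indicator function of every non-empty polytope~\cite[Theorem~I.7.4]{B}.

\begin{lemma}\label{lem:euler}
Let $P_1,\ldots,P_n$ be polyhedral sets with $\sum_ic_i\ind_{P_i}=0$. Then, for every convex set $B\subset\R^d$, not necessarily open or closed,
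$$
\sum_{i:\ P_i\cap B\ne\varnothing}c_i=0.
$$
\end{lemma}

\begin{proof}
Pick a point in each non-empty set $P_i\cap B$, and let $Q\subset B$ be the convex hull of these points. Then $Q$ meets the same sets $P_i$ as $B$. Now apply the Euler characteristic to the relation $\sum_ic_i\ind_{P_i\cap Q}=0$.
\end{proof}

\begin{proposition}\label{prop:linear}
If $\sum_ic_i\ind_{P_i}=0$, then $\sum_ic_i\,\delta_{\pi^g_{P_i}(x)}=0$ for every $x\in\R^d$.
\end{proposition}

\begin{proof}
Fix $x,y\in\R^d$ and put $B=\{z:\Phi(z-x)<\Phi(y-x)\}$. By~\eqref{eq:strict}, both $B$ and $B\cup\{y\}$ are convex. We have $\pi_P^g(x)=y$ if and only if $P$ contains $y$ and misses $B$. In other words,
$$
\ind_{\{\pi^g_P(x)=y\}}=\ind_{\{P\cap(B\cup\{y\})\ne\varnothing\}}-\ind_{\{P\cap B\ne\varnothing\}}.
$$
Two applications of Lemma~\ref{lem:euler} show that the measure in question has no mass at $y$.
\end{proof}

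\noindent
\textit{Step 3.} We prove parts~(a) and~(b) of Theorem~\ref{theo:main}. The chambers of $\cA$ containing a point $y$ correspond bijectively to the chambers of $\cA_y$. The flats of $\cA_y$ are the flats of $\cA$ through $y$, with the same weights. So Zaslavsky's formula for $\cA_y$ gives the known identity (see~\cite[Lemma~3.7]{BMS})
\begin{equation}\label{eq:zaslavsky}
\sum_{P\in\cR(\cA)}\ind_P=\sum_{L\in\cL(\cA)}w(L)\ind_L.
\end{equation}
Proposition~\ref{prop:linear} turns it into~\eqref{eq:main}. If $y$ lies in a chamber $P$, then the face of $P$ having $y$ in its relative interior spans the smallest flat containing $y$. Thus $\dim_g(x,P)=\ell_\cA(\pi_P^g(x))$, and~\eqref{eq:N_k} follows by evaluating~\eqref{eq:main} on the set $\{\ell_\cA=k\}$.

Since $\ell_\cA(\pi_M^g(x))\le\dim M$ for every flat $M$, formula~\eqref{eq:N_k} yields
\begin{equation}\label{eq:excess}
\sum_{j=0}^k\bigl(N_j(x)-a_j\bigr)=\sum_{M\in\cL(\cA):\ \ell_\cA(\pi_M^g(x))\le k<\dim M}w(M).
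\end{equation}
All weights are positive, so it remains to decide when the last sum is non-empty. If $x\in D_k$, then the flat $L$ from the definition of $D_k$ contributes. Conversely, suppose that $M$ contributes, and let $y=\pi_M^g(x)$. As $\cL(\cA)$ is graded, there are flats $K,L$ of dimensions $k,k+1$ with $y\in K\subset L\subset M$. The point $y$ minimizes $\Phi(\cdot-x)$ on $M$, hence also on $L$. Therefore $\pi_L^g(x)=y\in K$, and $x\in D_k$. This proves~(b).

\vspace*{2mm}\noindent
\textit{Step 4.} Applying~(b) to $k-1$ and $k$, we get $N_k(x)=a_k$ outside $D_{k-1}\cup D_k$. The next lemma completes the proof of Theorem~\ref{theo:main}.

\begin{lemma}\label{lem:null}
For affine subspaces $K\subsetneq L$, the set $D(K,L)=\{x:\pi_L^g(x)\in K\}$ is a Borel set of measure zero.
\end{lemma}

\begin{proof}
Let $M$ be an affine subspace with a countable dense subset $Y$, and write $\Phi(\pi_M^g(x)-x)=(m_1(x),m_2(x),m_3(x))$. Then $m_1(x)=\inf_{y\in Y}g(y-x)$. With $Y_n(x)=\{y\in Y:g(y-x)<m_1(x)+1/n\}$ we also have
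\begin{align*}
m_2(x)&=\sup_{n\ge1}\,\inf\{\rho_{m_1(x)}(y-x):y\in Y_n(x)\},\\
m_3(x)&=\sup_{n\ge1}\,\inf\{\|y-x\|:y\in Y_n(x),\ \rho_{m_1(x)}(y-x)<m_2(x)+1/n\}.
\end{align*}
In both lines, the inequality $\ge$ follows by approximating $\pi_M^g(x)$ by points of $Y$. The inequality $\le$ follows by taking a limit point of near-minimizers as $n\to\infty$, which exists because $Y_1(x)$ is bounded. The function $\rho_c(z)$ is continuous in $z$, vanishes for $c\le\min g$, and is non-increasing in $c>\min g$. So it is jointly Borel, and $m_1,m_2,m_3$ are Borel functions. Now $D(K,L)$ is the set where the vectors $(m_1,m_2,m_3)$ belonging to $M=K$ and to $M=L$ coincide. Hence it is a Borel set.

Take a vector $u$ parallel to $L$ but not to $K$. Since $L+su=L$ and $\Phi(y-x)$ depends only on $y-x$,
$$
\pi_L^g(x+su)=\pi_L^g(x)+su,\qquad s\in\R.
$$
Thus every line with direction $u$ meets $D(K,L)$ in at most one point, and Fubini's theorem applies.
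\end{proof}

\noindent
\textit{Step 5.} We prove Theorem~\ref{theo:cost}. The implication (i)$\Rightarrow$(ii) follows from Theorem~\ref{theo:main}, and (ii)$\Rightarrow$(iii) is trivial. Suppose that $g$ is not quasi-convex. Then there are points $a,b$ and $z\in(a,b)$ such that the open set $U=\{g<g(z)\}$ contains $a$ and $b$. We construct $d$ hyperplanes with intersection $\{z\}$ such that every chamber meets $U$.

For $d=1$ take the point $z$ itself. For $d\ge2$ choose affine coordinates $y_1,\ldots,y_d$ in which $z=0$, $a=(0,\ldots,0,p_-)$ and $b=(0,\ldots,0,p_+)$ with $p_-<0<p_+$. Consider the hyperplanes
$$
y_1=0,\quad\ldots,\quad y_{d-1}=0,\quad y_1+\eps y_d=0.
$$
If $\eps>0$ is small enough, then for every sign vector $\sigma\in\{-,+\}^d$ the point $(\sigma_1\eps^2,\ldots,\sigma_{d-1}\eps^2,p_{\sigma_d})$ belongs to $U$, and the $d$ affine functions above have the signs $\sigma_1,\ldots,\sigma_d$ at this point.

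So each chamber $P$ contains a point $q_P$ with $g(q_P)<g(z)$. By continuity, $g(q_P-x)<g(z-x)$ for all $P$ whenever $\|x\|$ is small. For these $x$, the only vertex $z$ is not a $g$-nearest point in any chamber. Since $a_0=1$, condition~(iii) fails. \hfill$\Box$

\section{Proof of Theorems~\ref{theo:families} and~\ref{theo:kernel}}\label{sec:families}

\noindent
\textit{Step 1.} We first check that $T^g$ is well defined. For cones and the Euclidean norm this is~\cite[Theorem~3.2]{BMS}.

\begin{lemma}\label{lem:T}
Let $g$ be a quasi-convex cost function. If $\sum_ic_i\ind_{P_i}=0$, then $\sum_ic_it^{\dim_g(x,P_i)}=0$ for a.e.\ $x$.
\end{lemma}

\begin{proof}
Write each $P_i$ as a finite intersection of half-spaces, and let $\cB$ be the arrangement of all their boundaries. The affine hull of every face of every $P_i$ is a flat of $\cB$. By Lemma~\ref{lem:null}, we may assume that $x\notin D(K,L)$ for all flats $K\subsetneq L$ of $\cB$.

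Let $y=\pi_{P_i}^g(x)$ lie in the relative interior of the face $F$, and put $L=\aff F$. Then $y=\pi_L^g(x)$. Otherwise, by~\eqref{eq:strict}, the function $\Phi(\cdot-x)$ would be smaller on the open segment from $y$ to $\pi_L^g(x)$ than at $y$, although this segment meets $F$. By the choice of $x$, no flat properly contained in $L$ contains $y$. Hence $\dim_g(x,P_i)=\ell_\cB(\pi_{P_i}^g(x))$. It remains to integrate the function $t^{\ell_\cB(\cdot)}$ against the vanishing measure of Proposition~\ref{prop:linear}.
\end{proof}

An affine subspace $L$ is its own only face, so $T^g\ind_L=t^{\dim L}$. This proves the implication (i)$\Rightarrow$(ii) of Theorem~\ref{theo:families} and gives the value of the constant. The implication (ii)$\Rightarrow$(iii) is trivial.

\vspace*{2mm}\noindent
\textit{Step 2.} The remaining implications are proved by induction on the dimension of the support. Let $\cP_k$ be the space of all $f\in\cP$ that vanish outside a finite union of $k$-dimensional affine subspaces. Thus $\cP_d=\cP$, and we put $\cP_{-1}=\{0\}$.

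Let $f\in\cP_k$ vanish outside the distinct $k$-dimensional affine subspaces $L_1,\ldots,L_r$. For each $j$ choose an arrangement $\cK_j$ in the ambient space $L_j$ such that $f$ is constant on the relative interior of each of its chambers; for $k=0$ take $\cK_j=\varnothing$. Let $g$ be the norm of a scalar product, and form orthogonal complements with respect to this scalar product. The function
$$
f_j=f\circ\pi^g_{L_j}
$$
is locally constant outside the hyperplanes $K+L_j^\bot$, $K\in\cK_j$. We claim that
\begin{equation}\label{eq:top}
\text{the coefficient of $t^k$ in $T^gf$ equals $f_1+\ldots+f_r$ a.e.}
\end{equation}
Expanding $f=f\cdot(1-\prod_j(1-\ind_{L_j}))$, we see that it suffices to treat $f=\ind_P$, where $P$ is a polyhedral set contained in one of the subspaces, say in $L_1$. If $\dim P<k$, both sides of~\eqref{eq:top} vanish a.e. If $\dim P=k$, then $\dim_g(x,P)=k$ if and only if $\pi^g_{L_1}(x)\in\relint P$. Moreover, $f_j=0$ a.e.\ for $j\ne1$, because $P\cap L_j$ is a null set in $L_j$. This proves~\eqref{eq:top}.

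\vspace*{2mm}\noindent
\textit{Step 3.} We prove (iii)$\Rightarrow$(i) in Theorem~\ref{theo:families} for $f\in\cP_k$, by induction on $k$. The case $k=0$ is clear. Let $k\ge1$ and keep the notation of Step~2. It suffices to show that, for each $j$, the function $f$ takes the same value $b_j$ inside all chambers of $\cK_j$. Indeed, $f-\sum_jb_j\ind_{L_j}$ then belongs to $\cP_{k-1}$ and still satisfies~(iii).

Suppose that this fails for $j=1$. Then $f$ takes different values inside two chambers of $\cK_1$ that have a common facet $F$. Let $K=\aff F\in\cK_1$. The subspace $L_1$ has a point outside $K$, and so does every $K'\in\cK_1\cup\ldots\cup\cK_r$ other than $K$. Hence there is a hyperplane $H\supset K$ of $\R^d$ containing neither $L_1$ nor any such $K'$. Write $L_1=K+\R u$. The vector $u$ is not parallel to $H$, so we can choose a scalar product for which $u$ is orthogonal to $H$. Then $K+L_1^\bot\subset H$, and equality holds by comparing dimensions.

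No other pair produces this hyperplane. For if $K'+L_j^\bot=H$ with $K'\in\cK_j$, then $K'\subset H$, so $K'=K$. Also, $u$ is orthogonal to $L_j^\bot$ and thus parallel to $L_j$, so $L_j=K+\R u=L_1$.

The set $\relint F+L_1^\bot$ is relatively open in $H$. It therefore contains a point lying on none of the hyperplanes $K'+L_j^\bot$ with $(K',j)\ne(K,1)$. Near this point $f_2,\ldots,f_r$ are constant, while $f_1$ takes different values on the two sides of $H$. By~\eqref{eq:top}, this contradicts~(iii).

\vspace*{2mm}\noindent
\textit{Step 4.} We prove the last assertion of Theorem~\ref{theo:families}. The chambers of an arrangement satisfy~(i) by~\eqref{eq:zaslavsky}. Conversely, let $P_1,\ldots,P_n$ be as in the theorem, and suppose that $f=\sum_i\ind_{P_i}$ satisfies~(i). Note that $f=1$ in the interior of each $P_i$ and $f\ge2$ on its boundary.

Let $\cA$ consist of the affine hulls of all facets of the sets $P_i$, and let $H\in\cA$. By~(i), $f$ is constant on $H$ outside finitely many proper affine subspaces of $H$. This constant is at least $2$, since $H$ contains a facet. Hence $H$ does not meet the interior of any $P_i$, and each $P_i$ is contained in a chamber of $\cA$. As $P_i$ is an intersection of half-spaces bounded by hyperplanes of $\cA$, it equals that chamber. Every chamber occurs because the sets $P_i$ cover $\R^d$. Theorem~\ref{theo:families} is proved.

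\vspace*{2mm}\noindent
\textit{Step 5.} From now on the norm is the Euclidean one. For an arrangement $\cB$, let $\cV(\cB)$ be the space of functions that are constant in the interior of each chamber, taken modulo null sets. We need bases of these spaces that are compatible with certain subarrangements. Bases of $\cV(\cB)$ consisting of cones go back to Varchenko and Gel'fand~\cite{VG}, and ordering the chambers by their distance from a generic point is the idea of~\cite{LP}.

Fix $x_0\in\R^d$. Let $\cC(\cB)$ be the family of all polyhedral sets $C$ such that $C$ is a chamber of $\cB_y$, where $y=\pi_C(x_0)$.

\begin{lemma}\label{lem:basis}
The functions $\ind_C$, $C\in\cC(\cB)$, form a basis of $\cV(\cB)$. Suppose in addition that $x_0\notin D(K,L)$ for all flats $K\subsetneq L$ of $\cB$. If $E$ is a linear subspace and $\cB'=\{H\in\cB:H+E=H\}$, then $\cC(\cB')\subset\cC(\cB)$.
\end{lemma}

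\begin{proof}
For $P\in\cR(\cB)$ put $y=\pi_P(x_0)$, and let $C(P)$ be the chamber of $\cB_y$ containing $P$. The sets $P$ and $C(P)$ agree near $y$. By convexity, $\pi_{C(P)}(x_0)=y$, and so $C(P)\in\cC(\cB)$. Conversely, let $C\in\cC(\cB)$ and $y=\pi_C(x_0)$. There is exactly one chamber $P$ of $\cB$ with $y\in P\subset C$, and it satisfies $\pi_P(x_0)=y$. Thus $P\mapsto C(P)$ is a bijection from $\cR(\cB)$ onto $\cC(\cB)$.

Every chamber $P'\ne P$ contained in $C(P)$ misses $y$, so it is strictly farther from $x_0$ than $P$. Hence, if the chambers are ordered by their distance from $x_0$, the matrix expressing the functions $\ind_{C(P)}$ in the basis $(\ind_P)_{P\in\cR(\cB)}$ is triangular with unit diagonal. This proves the first claim.

Now let $C\in\cC(\cB')$ and $y=\pi_C(x_0)$, and let $L$ be the intersection of the hyperplanes in $\cB'_y$. Then $y\in L\subset C$, so $y=\pi_L(x_0)$. Every $H\in\cB_y$ contains $L$, since otherwise $x_0\in D(L\cap H,L)$. As $L+E=L$, it follows that $H+E=H$. Therefore $\cB_y=\cB'_y$ and $C\in\cC(\cB)$.
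\end{proof}

\noindent
\textit{Step 6.} We prove Theorem~\ref{theo:kernel}. If $C+L^\bot=C$, then $C$ is the orthogonal sum of $C\cap L$ and $L^\bot$. Its faces are the sets $F+L^\bot$, where $F$ is a face of $C\cap L$, and $\pi_C(x)=\pi_{C\cap L}(x)+x-\pi_L(x)$. Hence
$$
\dim(x,C\cap L)=\dim(x,C)-(d-\dim L),\qquad x\in\R^d.
$$
This shows that $T$ annihilates every twist.

Conversely, let $f\in\cP_k$ satisfy $Tf=0$ a.e. We use induction on $k$, starting from $k=-1$. In the notation of Step~2, put
$$
\cB=\{K+L_j^\bot:K\in\cK_j,\ 1\le j\le r\},\qquad\cB^{j}=\{H\in\cB:H+L_j^\bot=H\}.
$$
By Lemma~\ref{lem:null} we can choose $x_0$ as in the second part of Lemma~\ref{lem:basis}. Since $f_j\in\cV(\cB^j)$, there are numbers $b_{j,C}$ such that
\begin{equation}\label{eq:expansion}
f_j=\sum_{C\in\cC(\cB^j)}b_{j,C}\ind_C\qquad\text{outside the hyperplanes of }\cB^j.
\end{equation}
Put $b_{j,C}=0$ for $C\in\cC(\cB)\setminus\cC(\cB^j)$. By~\eqref{eq:top} we have $f_1+\ldots+f_r=0$ a.e. All families $\cC(\cB^j)$ are contained in $\cC(\cB)$, whose indicator functions are linearly independent. Consequently, $\sum_jb_{j,C}=0$ for every $C\in\cC(\cB)$. Moreover, $C+L_j^\bot=C$ whenever $b_{j,C}\ne0$. It follows that
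$$
f'=\sum_{C\in\cC(\cB)}\sum_{j=1}^rb_{j,C}\ind_{C\cap L_j}
$$
is a linear combination of twists.

Both $f$ and $f'$ vanish outside $L_1\cup\ldots\cup L_r$. By~\eqref{eq:expansion}, they agree at every point of $L_j$ that lies on no other $L_i$ and on no hyperplane of $\cB^j$. None of these hyperplanes contains $L_j$, because $L_j+L_j^\bot=\R^d$. Thus $f-f'\in\cP_{k-1}$ and $T(f-f')=0$, and the induction hypothesis applies. Finally, if $Tf$ is a.e.\ equal to the polynomial $\sum_kb_kt^k$, we apply what we have proved to $f-\sum_kb_k\ind_{M_k}$, where $M_k$ is any $k$-dimensional affine subspace. \hfill$\Box$

\section{Proof of Theorem~\ref{theo:fan}}\label{sec:fan}

\noindent
\textit{Step 1.} We start from an arrangement and four auxiliary planes. Let $G$ be the group of signed permutations of the coordinates of $\R^3$. Let $\cA$ consist of the $12$ linear planes whose normals lie in the $G$-orbit of $(1,1,3)$. Its chambers are pointed cones. The \emph{auxiliary planes} are the four linear planes with normals $(\pm1,\pm1,\pm1)$. We call the $12$ vectors in the $G$-orbit of $(1,-1,0)$ \emph{roots}. Any two auxiliary planes meet in a line spanned by a root.

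The auxiliary plane $B$ with normal $(1,1,1)$ contains six roots, as well as the six vectors obtained from $\pm(2,-1,-1)$ by permuting coordinates. The two kinds of vectors alternate and cut $B$ into twelve sectors of angle $30^\circ$, which we call \emph{elementary}. The planes of $\cA$ with normals
$$
(1,1,3),\qquad(-1,-1,3),\qquad(1,-1,3),\qquad(-1,1,3)
$$
meet $B$ in the lines spanned, respectively, by
$$
(1,-1,0),\qquad(1,-1,0),\qquad(2,-1,-1),\qquad(1,-2,1).
$$
The other eight planes arise from these by cyclic permutations of the coordinates. So $\cA$ cuts $B$ precisely into its elementary sectors, and every boundary ray of an elementary sector lies on two planes of $\cA$. Therefore each elementary sector has the form $P\cap B$ for a chamber $P$ of $\cA$, its relative interior lies in the interior of $P$, and its two boundary rays are edges of $P$. By symmetry under $G$, the same is true in every auxiliary plane. The relative interior of an elementary sector meets no other elementary sector.

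\vspace*{2mm}\noindent
\textit{Step 2.} We now insert half of the elementary sectors as new walls. Let $G_0\subset G$ be the group of order $12$ generated by the cyclic permutations and the changes of two signs. It acts simply transitively on the roots and transitively on the auxiliary planes. For $r_0=(1,-1,0)$ put
$$
S_{r_0}=\pos\{(2,-1,-1),(1,-2,1)\}\subset B,\qquad S_{\gamma r_0}=\gamma S_{r_0}\quad(\gamma\in G_0).
$$
For each root $r$, the sector $S_r$ has angle $60^\circ$ and consists of two elementary sectors meeting in the ray $\pos\{r\}$. The stabilizer of $B$ in $G_0$ is the group of cyclic permutations. Hence each auxiliary plane contains exactly three of the sectors $S_r$, and their roots make angles of $120^\circ$ with each other.

Starting from $\cR(\cA)$, insert these $24$ elementary sectors one after another. By Step~1, the sector $D$ being inserted is the intersection of one of the current cones $P$ with a plane through the interior of $P$, and it meets the boundary of $P$ in two edges. So $D$ splits $P$ into two cones $P',P''$ with
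$$
\ind_{P'}+\ind_{P''}=\ind_P+\ind_D,
$$
and no proper face of $P$ is subdivided. The result is again a complete fan of pointed cones. Let $\Sigma$ be the fan obtained at the end. Then
\begin{equation}\label{eq:fan1}
\sum_{P\in\Sigma}\ind_P=\sum_{P\in\cR(\cA)}\ind_P+\sum_r\bigl(\ind_{S_r}+\ind_{\pos\{r\}}\bigr),
\end{equation}
where $r$ runs over the roots. The plane $B$ contains facets of cones of $\Sigma$, while its six unused elementary sectors pass through interiors of cones of $\Sigma$. So $\Sigma$ is not the set of chambers of an arrangement.

\vspace*{2mm}\noindent
\textit{Step 3.} It remains to count the projections. Let $B_r$ be the auxiliary plane containing $S_r$, and let $h_r=\{y\in B_r:\langle y,r\rangle\le0\}$. Consider the three sectors $S_r$ and the three half-planes $h_r$ in one auxiliary plane. A non-zero point of this plane lies in exactly two of the half-planes if it belongs to one of the sectors, and in exactly one otherwise. The origin lies in all three sectors and in all three half-planes. Summing over the four auxiliary planes $B'$, we obtain
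\begin{equation}\label{eq:fan2}
\sum_r\ind_{S_r}=\sum_r\ind_{h_r}-\sum_{B'}\ind_{B'}+4\cdot\ind_{\{0\}}.
\end{equation}
If $\langle x,r\rangle<0$, then $\dim(x,h_r)=2$ and $\dim(x,\pos\{r\})=0$. If $\langle x,r\rangle>0$, both dimensions equal $1$. The set of roots is symmetric about the origin, so for a.e.\ $x$ each case occurs for exactly six roots. We now apply the linear map $T$ to~\eqref{eq:fan1} and~\eqref{eq:fan2}. With $a_0,\ldots,a_3$ denoting the coefficients belonging to $\cA$, we get for a.e.\ $x$
\begin{align*}
\sum_{P\in\Sigma}t^{\dim(x,P)}&=\sum_{k=0}^3a_kt^k+(6t^2+6t)-4t^2+4+(6t+6)\\
&=\sum_{k=0}^3a_kt^k+2t^2+12t+10.
\end{align*}
This does not depend on $x$. \hfill$\Box$

\end{document}
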